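\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathfrak C}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\Ao}{\mathcal A^{\leq\omega}}
\newcommand{\Add}{\mathrm{Add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Covers, direct limits and finite supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cotorsion pair, cover, direct limit, Mittag-Leffler condition, locally free module, Bass module.}

\begin{abstract}
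Let $(\A,\B)$ be a cotorsion pair of modules with $\B$ closed under direct limits. Angeleri H\"ugel, \v Saroch and Trlifaj proved that $\A$ is covering exactly when it is closed under direct limits. They gave five more equivalent conditions, among them the existence of precovers by locally $\Ao$-free modules. We present a short proof of their whole theorem. It rests on one lemma, which attaches a finite support to each generator and each relation of a module in $\A$. The lemma settles the question about covers in a few lines. By Kaplansky's argument, it also yields the deconstructibility theorem of \v Saroch on which the earlier proofs depend.
\end{abstract}

\maketitle

\section{Introduction}

Projective covers exist for all modules exactly when direct limits of projective modules are projective \cite{Ba}. Enochs asked whether every covering class is closed under direct limits. According to a recent preprint \cite{Z}, the answer is negative if there are no measurable cardinals. It is positive, however, for the left-hand class of any cotorsion pair $(\A,\B)$ with $\B$ closed under direct limits, and so for all tilting cotorsion pairs. This belongs to the main result of Angeleri H\"ugel, \v Saroch and Trlifaj \cite[Theorem 5.2]{AST}, which also characterizes the equality $\A=\varinjlim\A$ through the kernel $\A\cap\B$, Mittag-Leffler conditions, and locally free modules. Our aim is an elementary proof of that result with all its conditions (Theorem~\ref{t:main}).

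The original proof uses elementary cogenerators, Hill's Lemma and the theory of relative Mittag-Leffler modules. It also needs two results of \v Saroch \cite{S}: the cotorsion pair is of countable type, which is shown by induction on cardinals, and certain Bass modules have no locally free precover, which is shown by cardinal counting. Parts of the theorem have since been simplified. Bazzoni, Positselski and \v S\v tov\'\i\v cek \cite{BPS} observed that a surjective cover with locally split kernel is an isomorphism, and used this to treat covers for the kernel $\A\cap\B$ and for tilting cotorsion pairs. The shortest route known to us from ``covering'' to ``closed under direct limits'' in the general case is \cite[Corollary 2.11]{BS}. It takes the countable type theorem as input, and combines locally split kernels with a tree module and cardinal counting.

We need neither pure-injective modules nor Hill's Lemma, and there is no induction on cardinals and no counting. Our tool is Lemma~\ref{l:support}. Its proof is the reduced product argument of \cite[Lemma 2.3]{SS} and \cite[Lemma 4.2]{S}, with one change: the product is indexed by pairs of \emph{arbitrary} sets of generators and relations, while the filter is still generated by finite sets. The outcome is a single function $\sigma$, defined on individual generators and relations, that controls subpresentations of every size.

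The finite instances of the lemma, with the observation from \cite{BPS}, already answer Enochs' question for $\A$. A reader interested only in this can go directly from Lemma~\ref{l:support} to Proposition~\ref{p:cover}. The infinite instances filter every module in $\A$ by countably presented modules from $\A$, because sets invariant under $\sigma$ are closed under unions.

Section~\ref{s:prelim} lists the five textbook facts that we use without proof. Supports are constructed in Section~\ref{s:support}. In Section~\ref{s:bass} we reduce closure under direct limits to a countable condition, and in Section~\ref{s:free} we treat locally free precovers by a diagonal argument. The theorem is assembled in Section~\ref{s:covers}. Section~\ref{s:kernel}, which is not needed for it, describes the kernel.

\section{Preliminaries}\label{s:prelim}

Modules are right modules over an arbitrary ring $R$. \emph{Throughout, $\CC=(\A,\B)$ is a cotorsion pair with $\B$ closed under direct limits.} Thus $\A={}^\perp\B$ and $\B=\A^\perp$ with respect to $\Ext^1_R$. The class $\B$ contains the injective modules and is closed under products and direct sums. We put $\Ker\CC=\A\cap\B$, and write $\mathcal C^{\leq\omega}$ for the countably presented members of a class $\mathcal C$. For approximations and filtrations we follow \cite{GT}.

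\begin{defn}
The class of pure-epimorphic images of modules from $\A$ is denoted by $\tA$. A \emph{Bass module} is the direct limit of a chain $A_0\to A_1\to\cdots$ in $\Ao$. A module is \emph{locally $\Ao$-free} if it has an \emph{$\aleph_1$-dense system} in $\Ao$: a family of submodules from $\Ao$, closed under unions of countable chains, such that each countable subset lies in a member of the family. These modules form the class $\LL$. Finally, $W$ is \emph{$\Sigma$-pure-split} if all pure submodules of modules in $\Add(W)$ are direct summands.
\end{defn}

We have $\LL\subseteq\varinjlim\A\subseteq\tA$. The class $\tA$ is closed under direct sums and pure-epimorphic images, hence under direct limits. A countably generated direct summand of a module in $\LL$ is a summand of a member of the dense system, so it belongs to $\A$.

\begin{defn}
Let $M=\varinjlim G_i$ with all $G_i$ finitely presented. Then $M$ is \emph{$\B$-stationary} if, for each $B\in\B$ and each $i$, the images of the maps $\Hom_R(G_j,B)\to\Hom_R(G_i,B)$, $j\geq i$, are eventually constant. It is \emph{strict} $\B$-stationary if they are eventually equal to the image of $\Hom_R(M,B)$.
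\end{defn}

The choice of the system does not matter, because a map from a finitely presented module to $M$ factors through a term of any such system, uniquely up to passing to a later term; cf.\ \cite{AH}.

We rely on the following classical results.

\begin{itemize}
\item[(F1)] (Eklof) If $M$ has a filtration with consecutive factors in ${}^\perp X$, then $M\in{}^\perp X$ \cite[Lemma 6.2]{GT}.
\item[(F2)] (Eklof--Trlifaj) If $\B=\mathcal S^\perp$ for a set $\mathcal S$, then $\CC$ is \emph{complete}: for every $M$ there are exact sequences $0\to B\to A\to M\to0$ (a special precover) and $0\to M\to B'\to A'\to0$ (a special preenvelope) with $A,A'\in\A$ and $B,B'\in\B$ \cite[Theorem 6.11]{GT}.
\item[(F3)] (Wakamatsu) The kernel of an $\A$-cover lies in $\B$ \cite[Lemma 5.13]{GT}.
\item[(F4)] (Enochs) A precovering class closed under direct limits is covering \cite[Theorem 5.31]{GT}.
\item[(F5)] (Mittag-Leffler) A short exact sequence of inverse systems of abelian groups indexed by $\omega$ has exact inverse limit, provided that in the left-hand system the images of the later terms in each given term are eventually constant \cite[Proposition 3.5.7]{W}.
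\end{itemize}

The description of purity by finite systems of linear equations will be used in this form.
\begin{itemize}
\item[(P)] Let $X$ be pure in $E$, and let $v\colon G\to G'$ be a map of finitely presented modules. If $w\colon G\to X$ factors through $v$ as a map into $E$, then it does so as a map into $X$.
\end{itemize}

Finally, we fix notation for the parts of a presentation $M=F/K$, where $F$ is free with basis $Y$. Let $\Lambda$ be the disjoint union of the set $Y$ of generators and the set $K$ of relations. For $S\subseteq\Lambda$, let $K_S$ be the submodule of $F$ generated by the relations in $S$. Let $F_S$ be the summand of $F$ spanned by the basis elements that belong to $S$ or occur in a relation from $S$. Put
\[M_S=F_S/K_S.\]
If $S$ is finite (countable), then $M_S$ is finitely (countably) presented. For $T\subseteq S$ there is a canonical map $M_T\to M_S$, which need not be injective. We have $M_\Lambda=M$, and $M_S$ is the direct limit of the $M_U$ with $U\subseteq S$ finite. Moreover, $M_S$ is generated by the images of the finitely generated modules $M_{\{\lambda\}}$, $\lambda\in S$. The last two statements hold for $K_S$ as well. Two homomorphisms are said to \emph{agree on} $M_T$ if their compositions with the canonical maps from $M_T$ coincide.

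\section{Finite supports}\label{s:support}

For a function $\sigma$ from $\Lambda$ to subsets of $\Lambda$, we write $\sigma(T)=\bigcup_{\lambda\in T}\sigma(\lambda)$. Note that the sets $T$ and $S$ below may have any cardinality.

\begin{lem}\label{l:support}
Let $M=F/K\in\A$. There are finite sets $\sigma(\lambda)$ with $\lambda\in\sigma(\lambda)\subseteq\Lambda$, for $\lambda\in\Lambda$, such that whenever $\sigma(T)\subseteq S\subseteq\Lambda$ and $B\in\B$:
\begin{itemize}
\item[(a)] every map $M_S\to B$ agrees on $M_T$ with some map $M\to B$;
\item[(b)] every map $K_S\to B$ agrees on $K_T$ with some map $F\to B$.
\end{itemize}
\end{lem}

\begin{proof}
Enlarging the sets $\sigma(\lambda)$ does no harm, so it suffices to find one function for (a) and another for (b). Put $N_S=M_S$ and $P=M$ in the first case, and $N_S=K_S$ and $P=F$ in the second. Either way, $N=N_\Lambda$ is a submodule of $P$, and both $P$ and $P/N$ lie in $\A$.

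Let $I$ be the set of all pairs $i=(T,S)$, $T\subseteq S\subseteq\Lambda$, for which there are $B_i\in\B$ and a map $\varphi_i\colon N_S\to B_i$ that agrees on $N_T$ with no map $P\to B_i$. Fix such $B_i$ and $\varphi_i$. For finite $U\subseteq\Lambda$, put $I_U=\{(T,S)\in I\mid U\subseteq S\}$. Let $\Pi=\prod_{i\in I}B_i$, and let $D\subseteq\Pi$ consist of the elements vanishing on some $I_U$. Then
\[D=\varinjlim_U\prod_{i\in I\setminus I_U}B_i\qquad\text{and}\qquad\Pi/D=\varinjlim_U\prod_{i\in I_U}B_i\]
belong to $\B$. The $\varphi_i$ induce compatible maps $N_U\to\prod_{i\in I_U}B_i$, and thus a map $N\to\Pi/D$. It extends to $P$ because $\Ext^1_R(P/N,\Pi/D)=0$. The extension lifts to a map $(\psi_i)_{i\in I}\colon P\to\Pi$ because $\Ext^1_R(P,D)=0$.

For $\lambda\in\Lambda$, the two maps $N_{\{\lambda\}}\to\prod_{i\in I_{\{\lambda\}}}B_i$ given by $(\varphi_i)$ and $(\psi_i)$ become equal in the direct limit $\Pi/D$. As $N_{\{\lambda\}}$ is finitely generated, there is a finite set $\sigma(\lambda)\ni\lambda$ such that $\varphi_i$ and $\psi_i$ agree on $N_{\{\lambda\}}$ for all $i\in I_{\sigma(\lambda)}$.

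Suppose that some $i=(T,S)\in I$ satisfies $\sigma(T)\subseteq S$. Then $\varphi_i$ and $\psi_i$ agree on $N_{\{\lambda\}}$ for every $\lambda\in T$, and hence on $N_T$. This contradicts the choice of $\varphi_i$.
\end{proof}

Finite sets $T$ give \cite[Lemma 4.2]{S} for our class $\B$. The case $T=S$ gives the part of \cite[Theorem 6.1]{S} that we need, by the method of Kaplansky's theorem on projective modules \cite{K}.

\begin{thm}\label{t:filt}
Every $M\in\A$ is strict $\B$-stationary, locally $\Ao$-free, and $\Ao$-filtered. Consequently, $\B=(\Ao)^\perp$ and $\CC$ is complete.
\end{thm}

\begin{proof}
If $T$ is finite, so is $\sigma(T)$, and Lemma~\ref{l:support}(a) gives strict stationarity.

Call $S$ \emph{invariant} if $\sigma(S)=S$. Any union of invariant sets is invariant, and each countable set is contained in a countable invariant one. Let $S$ be invariant. By (a), every map from $M_S$ to a module in $\B$ factors through $M$. Applying this to an embedding into an injective module, we see that $M_S\to M$ is injective. By (b), every map from $K_S$ to a module in $\B$ extends to $F_S$, so $M_S\in\A$. If $T\subseteq S$ is also invariant and $B\in\B$, then $\Hom_R(M_S,B)\to\Hom_R(M_T,B)$ is onto by (a), and $\Ext^1_R(M_S,B)=0$. Hence $M_S/M_T\in\A$.

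The submodules $M_S$ with $S$ countable and invariant therefore form an $\aleph_1$-dense system in $\Ao$. Enumerate these sets as $(C_\alpha)$ and put $S_\alpha=\bigcup_{\beta<\alpha}C_\beta$. Then $(M_{S_\alpha})$ is a filtration of $M$ with factors in $\A$. The factors are countably presented, since each step adds only countably many generators and relations. The last assertion follows from (F1) and (F2).
\end{proof}

\section{Reduction to Bass modules}\label{s:bass}

We show here that the equality $\A=\tA$ is decided by countably presented modules. The first three lemmas collect what we need about $\tA$.

\begin{lem}\label{l:tilde}
For $M=F/K$ with $F$ free, the following are equivalent:
\begin{enumerate}
\item $M\in\tA$;
\item every exact sequence $0\to B\to E\to M\to0$ with $B\in\B$ is pure;
\item for each $\varphi\colon K\to B$ with $B\in\B$, and each finite subset of $K$, some map $F\to B$ agrees with $\varphi$ on that subset.
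\end{enumerate}
\end{lem}

\begin{proof}
A pure epimorphism $A\to M$ with $A\in\A$ factors through any $E\to M$ as in (2), so (1) implies (2). For the converse, apply (2) to a special precover. The sequences in (2) are the pushouts of $0\to K\to F\to M\to0$ along the maps $\varphi\colon K\to B$. Such a pushout is pure if and only if $M_T\to M$ lifts to $E$ for all finite $T$, that is, if and only if each such $\varphi|_{K_T}$ extends to $F_T$. This is (3).
\end{proof}

The next statement is a version of \cite[Lemma 3.4]{AST}.

\begin{lem}\label{l:factor}
Let $M=\varinjlim G_i\in\tA$ with all $G_i$ finitely presented. For each $i$ there is $j\geq i$ such that $G_i\to G_j$ factors through a module in $\Ao$. In particular, every countably presented module in $\tA$ is a Bass module.
\end{lem}

\begin{proof}
Lift $G_i\to M$ along a pure epimorphism $A\to M$ with $A\in\A$. Fix a presentation of $A$, factor the lift through $A_T$ with $T$ finite, and put $S=\sigma(T)$. By Lemma~\ref{l:support}(b), the map $\Ext^1_R(A_S,B)\to\Ext^1_R(A_T,B)$ is zero for all $B\in\B$. So $A_T\to A_S$ lifts along a special precover $A'\to A_S$. By Theorem~\ref{t:filt}, the image of this lift lies in a submodule $A''\in\Ao$ of $A'$. Since $A_S$ is finitely presented, $A_S\to A\to M$ factors through some $G_j$. For $j$ large enough, the composition $G_i\to A''\to A_S\to G_j$ is the map of the direct system.

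A countably presented module is the direct limit of a chain of finitely presented ones. If it lies in $\tA$, pass to a subchain in which each map factors through $\Ao$.
\end{proof}

The following use of the Mittag-Leffler condition is standard; compare \cite{BH} and \cite[Proposition 2.7]{SS}.

\begin{lem}\label{l:ML}
Every countably presented $\B$-stationary module $N\in\tA$ belongs to $\A$. Moreover, $\B$ is closed under pure submodules.
\end{lem}

\begin{proof}
We prove that every exact sequence $0\to X\to E\to N\to0$ splits when $X$ is a pure submodule of some $B\in\B$. This gives the first assertion. It also gives the second, since by Theorem~\ref{t:filt} it applies to all $N\in\Ao$, and $\B=(\Ao)^\perp$.

Let $E'$ be the pushout of $X\to E$ and $X\subseteq B$. By Lemma~\ref{l:tilde}, $B$ is pure in $E'$. So $X$ is pure in $E'$, and hence in $E$. Write $N=\varinjlim_{n<\omega}G_n$ with $G_n$ finitely presented. The sequences
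\[0\to\Hom_R(G_n,X)\to\Hom_R(G_n,E)\to\Hom_R(G_n,N)\to0\]
are then exact. By (P), the left-hand system inherits the hypothesis of (F5) from $(\Hom_R(G_n,B))_{n<\omega}$. Thus $\Hom_R(N,E)\to\Hom_R(N,N)$ is onto.
\end{proof}

We come to the reduction. As in the work of Raynaud and Gruson \cite{RG}, a countably presented submodule is obtained from a chain of stabilizing indices.

\begin{prop}\label{p:reduce}
If all modules in $(\varinjlim\A)^{\leq\omega}$ are $\B$-stationary, then $\A=\tA$.
\end{prop}

\begin{proof}
It suffices to find in every non-zero $M\in\tA$ a non-zero submodule $N\in\A$ with $M/N\in\tA$. Indeed, $\tA$ is closed under direct limits, so this step can be repeated transfinitely. The result is an $\A$-filtration of $M$, and (F1) applies.

Write $M=F/K$. For finite $T\subseteq S\subseteq\Lambda$, let $H_{T,S}(B)$ be the image of $\Hom_R(M_S,B)$ in $\Hom_R(M_T,B)$; it decreases as $S$ grows. Say that $S$ is \emph{stable for} $T$ if $H_{T,U}(B)=H_{T,S}(B)$ for all finite $U\supseteq S$ and all $B\in\B$. Choose finite sets $S_0\subseteq S_1\subseteq\cdots$ such that $M_{S_0}\to M$ is non-zero and, for each $n$:
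\begin{itemize}
\item[(i)] $M_{S_n}\to M_{S_{n+1}}$ factors through a module in $\A$;
\item[(ii)] if $k\leq n$ and $S_n$ is not stable for $S_k$, then $H_{S_k,S_{n+1}}(B_{k,n})\neq H_{S_k,S_n}(B_{k,n})$ for some $B_{k,n}\in\B$.
\end{itemize}
This is possible by Lemma~\ref{l:factor}, since each of the finitely many requirements on $S_{n+1}$ persists when $S_{n+1}$ is enlarged.

Put $S=\bigcup_nS_n$ and $N=M_S$. By (i), $N\in(\varinjlim\A)^{\leq\omega}$. So $N$ is $\B$-stationary, and $N\in\A$ by Lemma~\ref{l:ML}. For each $k$, some $S_n$ with $n\geq k$ is stable for $S_k$. Otherwise, by (ii), stationarity of $N$ would fail for the module $\prod_{n\geq k}B_{k,n}\in\B$.

Let $S_n$ be stable for $S_k$, and embed $M_{S_n}$ in an injective module $B$. Then $M_{S_k}\to M_{S_n}\subseteq B$ factors through $M_U$ for all finite $U\supseteq S_n$. So an element of $M_{S_k}$ that vanishes in $M$ already vanishes in $M_{S_n}$. It follows that $N\to M$ is injective, and we regard $N$ as a non-zero submodule of $M$.

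It remains to check Lemma~\ref{l:tilde}(3) for $M/N=F/(K+F_S)$. Let $\varphi\colon K+F_S\to B$ with $B\in\B$. Any finite subset of $K+F_S$ lies in some $K_U+F_{S_k}$ with $U$ finite, and we may assume that $U$ contains a set $S_n$ stable for $S_k$. Since $M\in\tA$, some $\psi\colon F\to B$ agrees with $\varphi$ on $K_U$. Then $\varphi-\psi$ induces a map $M_{S_n}\to B$. By stability, there is $\chi\colon F_U\to B$ that vanishes on $K_U$ and agrees with $\varphi-\psi$ on $F_{S_k}$. Extend $\chi$ to $F$. Then $\psi+\chi$ agrees with $\varphi$ on $K_U+F_{S_k}$.
\end{proof}

\section{Locally free precovers}\label{s:free}

The next result is \cite[Lemma 3.2]{S} for the class $\Ao$. As there, we test the precover against a tree module, a construction taken from \cite{SlT}. We label the tree by homomorphisms, so that the counting argument can be replaced by the choice of one branch. That choice is the prediction trick familiar from Shelah's Black Box.

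\begin{prop}\label{p:tree}
A Bass module that has an $\LL$-precover belongs to $\A$.
\end{prop}

\begin{proof}
Let $N$ be the direct limit of maps $f_n\colon A_n\to A_{n+1}$ in $\Ao$, with canonical maps $u_n\colon A_n\to N$. Let $p\colon P\to N$ be an $\LL$-precover and $X=\Ker p$. It suffices to find a section of $p$, for then $N$ is a countably generated summand of $P\in\LL$.

Call the elements $\eta=(\eta_n)$ of $\Omega=\prod_{n<\omega}\Hom_R(A_n,X)$ \emph{branches}, and their initial segments $\eta|n=(\eta_0,\dots,\eta_{n-1})$ \emph{nodes}. Let $L$ be the universal module with maps $e_{\eta,n}\colon A_n\to L$, for $\eta\in\Omega$ and $n<\omega$, and $d_\tau\colon A_n\to L$, for nodes $\tau$ of length $n$, subject to
\begin{equation}\label{e:tree}
e_{\eta,n}-e_{\eta,n+1}f_n=d_{\eta|n}.
\end{equation}
In other words, $L$ is a direct sum of copies of the $A_n$ modulo these relations.

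For $V\subseteq\Omega$, define $L_V$ in the same way, using only the branches in $V$ and their nodes. Let $V$ be finite and $\eta\notin V$. There is $m<\omega$ such that $\eta|n$ is a node of a branch in $V$ exactly when $n<m$. The relations \eqref{e:tree} for $\eta$ and $n\geq m$ eliminate the new maps $d_{\eta|n}$. Those for $n<m$ successively eliminate $e_{\eta,m-1},\dots,e_{\eta,0}$. Hence
\[L_{V\cup\{\eta\}}\cong L_V\oplus\bigoplus_{n\geq m}A_n,\]
compatibly with the canonical map from $L_V$. Passing to direct limits, we see that all $L_V$ are submodules of $L$, and that $L_V$ is a countable direct sum of copies of the $A_n$ when $V$ is countable. The latter submodules form an $\aleph_1$-dense system, so $L\in\LL$.

Call $\eta$ \emph{solvable} if there are maps $x_n\colon A_n\to X$ with $x_n-x_{n+1}f_n=\eta_n$ for all $n$. Define $h\colon L\to N$ by
\[hd_\tau=0,\qquad he_{\eta,n}=\begin{cases}u_n&\text{if $\eta$ is solvable,}\\0&\text{otherwise.}\end{cases}\]
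This respects \eqref{e:tree}. Choose $g\colon L\to P$ with $pg=h$. Each $gd_\tau$ takes values in $X$, so the recursion $\eta_n=gd_{\eta|n}$ defines a branch $\eta$. By \eqref{e:tree}, the maps $y_n=ge_{\eta,n}$ satisfy $y_n-y_{n+1}f_n=\eta_n$.

If $\eta$ were not solvable, the $y_n$ would take values in $X$ and would solve it. So $\eta$ has a solution $(x_n)$, and $py_n=u_n$. The maps $y_n-x_n\colon A_n\to P$ are compatible with the $f_n$, and they induce a section of $p$.
\end{proof}

\section{Covers and the main theorem}\label{s:covers}

Enochs' question for $\A$ can be answered one module at a time, using only Lemma~\ref{l:support}(a) for finite sets. The last step of the proof is the observation from \cite{BPS}. The plan is that of \cite[Theorem 2.2]{BS}, where local splitting is obtained instead from small submodules of $A$ with quotient in $\A$.

\begin{prop}\label{p:cover}
If $M\in\tA$ has an $\A$-cover, then $M\in\A$.
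\end{prop}

\begin{proof}
Let $p\colon A\to M$ be the cover. By (F3), $X=\Ker p\in\B$. Some pure epimorphism onto $M$ factors through $p$, so $p$ is onto and $X$ is pure in $A$.

Let $x\in X$. Fix a presentation of $A$, a finite set $T$ and an element $x_0\in A_T$ mapping to $x$, and put $S=\sigma(T)$. Since $A_S$ is finitely presented, (P) gives a map $A_S\to X$ that sends the image of $x_0$ to $x$. By Lemma~\ref{l:support}(a), there is $\psi\colon A\to X$ with $\psi(x)=x$. Now $p(1-\psi)=p$, so $1-\psi$ is an automorphism of $A$. It kills $x$, whence $x=0$. Thus $p$ is an isomorphism.
\end{proof}

Conditions (1)--(7) below are those of \cite[Theorem 5.2]{AST}, and (8) and (9) come from \cite[Theorem 3.6]{AST}. In (2), (4) and (7), each parenthesis may be kept or omitted.

\begin{thm}\label{t:main}
Over any ring, and for any cotorsion pair $\CC=(\A,\B)$ with $\B$ closed under direct limits, these statements are equivalent:
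\begin{enumerate}
\item $\varinjlim\A=\A$;
\item $\A$-covers exist for all modules (from $\B$);
\item countable direct limits of modules from $\Ker\CC$ lie in $\Ker\CC$;
\item each module in $(\varinjlim\A)^{\leq\omega}$ is (strict) $\B$-stationary;
\item each module in $\Ker\CC$ is $\Sigma$-pure-split;
\item $\LL=\tA$;
\item $\LL$-(pre)covers exist for all modules (from $(\varinjlim\A)^{\leq\omega}$);
\item $\A=\tA$;
\item each Bass module lies in $\A$.
\end{enumerate}
\end{thm}

\begin{proof}
We always derive the strongest reading of a condition and use the weakest. By Theorem~\ref{t:filt}, $\CC$ is complete and $\A\subseteq\LL\subseteq\varinjlim\A\subseteq\tA$.

$(8)\Rightarrow(1),(2),(6),(7)$. The four classes just listed coincide, and $\A$ is covering by (F4).

$(8)\Rightarrow(5)$. The class $\Ker\CC$ is closed under direct sums and summands. If $X$ is pure in $W\in\Ker\CC$, then $W/X\in\tA=\A$, and $X\in\B$ by Lemma~\ref{l:ML}. So $X$ is a summand of $W$.

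$(2)\Rightarrow(3)$. A direct limit of modules from $\Ker\CC$ lies in $\B\cap\tA$. Apply Proposition~\ref{p:cover}.

$(5)\Rightarrow(3)$. Such a direct limit is a pure-epimorphic image of the direct sum of its terms, so it is a summand of that sum.

$(3)\Rightarrow(9)$. Let $N=\varinjlim A_n$ be a Bass module. Take special preenvelopes $A_n\subseteq W_n$, so that $W_n\in\Ker\CC$ and $W_n/A_n\in\A$. The maps $A_n\to A_{n+1}$ extend to maps $W_n\to W_{n+1}$, and $W=\varinjlim W_n\in\A$ by (3). Consider the standard exact sequences
\[0\to\bigoplus A_n\overset{\delta}\to\bigoplus A_n\to N\to0,\qquad 0\to\bigoplus W_n\overset{\delta'}\to\bigoplus W_n\to W\to0,\]
in which $\delta$ is the restriction of $\delta'$. Any map $\bigoplus A_n\to B$ with $B\in\B$ extends to $\bigoplus W_n$. The extension factors through $\delta'$, as $W\in\A$. So the original map factors through $\delta$. Since $\bigoplus A_n\in\A$, this gives $\Ext^1_R(N,B)=0$.

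$(1)\Rightarrow(9)$ is clear. $(6)\Rightarrow(9)$ holds because countably generated members of $\LL$ lie in $\A$. $(7)\Rightarrow(9)$ is Proposition~\ref{p:tree}.

$(9)\Rightarrow(4)$. By Lemma~\ref{l:factor}, $(\varinjlim\A)^{\leq\omega}\subseteq\A$. Apply Theorem~\ref{t:filt}.

$(4)\Rightarrow(8)$ is Proposition~\ref{p:reduce}.
\end{proof}

\section{An application: the kernel}\label{s:kernel}

Invariant sets also give \cite[Lemma 5.4]{AST}, whose original proof uses singular compactness. This turns condition (5) into a statement about one module, as in Bass' theorem.

\begin{cor}\label{c:kernel}
There is a module $Q$ with $\Ker\CC=\Add(Q)$. The class $\A$ is closed under direct limits if and only if $Q$ is $\Sigma$-pure-split.
\end{cor}

\begin{proof}
Let $\mu=|R|+\aleph_0$ and $W\in\Ker\CC$. Fix a presentation of $W$. We build a continuous chain of invariant sets $S_\alpha$, starting at $\emptyset$ and exhausting $\Lambda$, such that $W_{S_\alpha}$ is pure in $W$ and $|S_{\alpha+1}\setminus S_\alpha|\leq\mu$. At limit steps we take unions. Given $S_\alpha\neq\Lambda$, each subset of $W/W_{S_\alpha}$ of size at most $\mu$ lies in a pure submodule of size at most $\mu$. It also lies in a submodule $W_S/W_{S_\alpha}$ with $S\supsetneq S_\alpha$ invariant and $|S\setminus S_\alpha|\leq\mu$. Alternating these two enlargements $\omega$ times produces $S_{\alpha+1}$.

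Now $W_{S_\alpha}\in\B$ by Lemma~\ref{l:ML}, and $W_{S_{\alpha+1}}/W_{S_\alpha}\in\A$ by the proof of Theorem~\ref{t:filt}. So every step splits, and $W$ is a direct sum of modules of size at most $\mu$. Let $Q$ be the direct sum of a representative set of the modules of size at most $\mu$ in $\Ker\CC$. The second assertion is $(1)\Leftrightarrow(5)$ in Theorem~\ref{t:main}.
\end{proof}

\end{document}
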